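# Free medial magmas, folding, and the word problem for commutative theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all identities that follow from the medial law $(xy)(uv)=(xu)(yv)$. The elements of the free medial magma turn out to be folded binary trees, and equality of two terms can be tested in linear time. This settles the case left open by the constructions of Ježek and Kepka from 1981. The main tool applies to a self-commuting operation of any arity: the derivable rearrangements of a term form a product of permutation groups, one for each level of its tree. For higher arities we deduce a quasi-polynomial algorithm. We also show that the word problem becomes PSPACE-complete for eight commuting binary operations, and unsolvable for a finitely presented medial magma.

## Introduction

Two operations $f$ and $g$ **commute** if applying $g$ to the rows of a matrix and $f$ to the results gives the same value as applying $f$ to the columns and $g$ to the results. An algebraic theory is **commutative** if any two of its operations commute, including each operation with itself [Lin66]. Modules over a commutative ring, semilattices and convex sets are models of such theories. In Durov's geometry [Dur07], commutative theories take the place of commutative rings, and the free ones take the place of polynomial rings.

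If all generators are unary, the operations of the free commutative theory are just monomials. The first interesting case is a single binary generator. Commutativity then amounts to the **medial law**
$$(xy)(uv)=(xu)(yv),$$
and the models are **medial magmas**. The basic question is to describe the free ones, that is, to say which identities follow from this law.

There is a natural candidate for the answer, going back to the work of Etherington and Minc on non-associative powers [Eth49, Min57]. For each occurrence of a variable, record how many left and right turns lead to it from the root. The medial law preserves this record, but it has long been known that the record is not a complete invariant.

Ježek and Kepka [JK81] constructed the free objects in two proper subvarieties of medial magmas. One is defined by the additional law $xy=yx$. The other consists of the **entropic** magmas, in which any two terms with the same record are equal. The entropic variety has no finite basis of identities [JK83, PS81], so the gap between the record and the medial law is substantial. The free medial magma itself is not covered by these constructions. Since the law preserves the size of a term, its consequences can be found by exhaustive search, but we know of no earlier structural description and no polynomial algorithm.

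**Remark.** The classical literature says *groupoid* for a set with a binary operation, and some authors use *entropic* as a synonym of *medial*. We use *entropic* only in the sense of Ježek and Kepka.

## Main results

### One operation

View a term $t$ as a binary tree, and write $v0$ and $v1$ for the children of an internal node $v$. Let $\sim$ be the least equivalence relation on the nodes such that
$$x\sim v0\ \text{ and }\ y\sim v1\quad\Longrightarrow\quad x1\sim y0 \tag{F}$$
for all internal nodes $v,x,y$. The **folded diagram** $D(t)$ remembers the nodes, their classes and the labels of the leaves. Of the children of a node it remembers only their classes.

**Theorem A.** (**folding**) (Thm. 3.5, Cor. 3.6, Prop. 3.8) *An identity $s=t$ follows from the medial law if and only if $D(s)\cong D(t)$. The diagrams that occur are characterized by two explicit conditions, and their isomorphism classes form the free medial magma. Whether $s=t$ follows from the medial law can be decided in linear time.*

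The proof rests on a fact that holds in every arity.

**Theorem B.** (**independence of levels**) (Thm. 2.2, Thm. 4.2) *Let $k\ge2$ and let $t$ be a term in one self-commuting $k$-ary operation. There are explicitly generated permutation groups $G_1,G_2,\dots$, one on each level of $t$, such that the terms equal to $t$ are exactly those obtained by rewiring the levels independently by elements of these groups. For fixed $k$, equality of terms of size at most $N$ can be decided in time $\exp((\log N)^{O(1)})$.*

**Remark.** Permutation groups have been attached to the medial law before. The products $\prod_i S_{\binom ni}$, which are our groups $G_n$ for a complete binary tree, underlie the coherence result of Došen and Petrić [DP07]. Permutations of complete trees also appear in Stronkowski's treatment of the idempotent case [Str06]. In an arbitrary tree, leaves block applications of the law, and the relation $\sim$ measures exactly what remains possible. Its construction is analogous to Stallings' folding of graphs [Sta83].

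### Other results

Unless $\mathrm P=\mathrm{PSPACE}$, there is no efficient analogue of Theorem A for all free commutative theories.

**Theorem C.** (**several operations**) (Thm. 5.6) *For every $m\ge8$, deciding equality in the free commutative theory on $m$ binary operations is PSPACE-complete, even for terms in one variable.*

Adding relations is worse still.

**Theorem D.** (**finite presentations**) (Thm. 6.1) *There is a finitely presented medial magma with unsolvable word problem. The same holds for entropic magmas, for medial magmas satisfying $xy=yx$, and for models of the free commutative theory on any finite signature containing an operation of arity at least two.*

## Conventions and notation

- A term is a finite rooted ordered tree whose leaves are labelled by variables from a set $X$. The other nodes are *internal*.
- The children of a $k$-ary node $v$ are $v0,\dots,v(k-1)$. The root has depth $0$.
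- We write $N_n(t)$ for the set of nodes of depth $n$, and $I_n(t)$ for the internal ones. We omit $t$ when it is clear.
- A *step* is one application of a defining law to a subterm. We write $s\equiv t$ if $s$ and $t$ are connected by steps, that is, if they are equal in the free model.
- Linear time refers to a random access machine, with variables encoded by integers bounded by the length of the input.

## 1. Prelude: the weight of a term

We begin with the classical invariant and two examples of what it misses.

The *weight* of a node in a binary tree is the pair $(p,q)$ counting the left and right turns on the path to it from the root. For commuting indeterminates $\lambda,\rho$, let $\omega(t)$ be the sum of $\lambda^p\rho^q x$ over the leaves of $t$, where $(p,q)$ is the weight of the leaf and $x$ its label. Then $\omega(st)=\lambda\,\omega(s)+\rho\,\omega(t)$, so $s\equiv t$ implies $\omega(s)=\omega(t)$. A magma is entropic if it satisfies every identity $s=t$ with $\omega(s)=\omega(t)$.

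**Example 1.1.** The terms
$$s=(x(ab))((cd)y),\qquad t=(x(cb))((ad)y)$$
have $\omega(s)=\omega(t)$. The only step available in $s$ is at the root. It produces $(x(cd))((ab)y)$, where the only available step leads back. Hence $s\not\equiv t$.

**Example 1.2.** Substitute $yz$ for $y$ in both terms. Six steps, performed alternately at the right child of the root and at the root, now give
$$(x(ab))((cd)(yz))\equiv(x(cb))((ad)(yz)).$$

In the second example, $ab$ is carried next to $yz$, exchanges a child with it, and is carried back. In the next section we show that this manoeuvre accounts for all derivations.

## 2. Independence of levels

Fix $k\ge2$ and a $k$-ary operation $f$ subject to the law
$$f\bigl(f(a_{ij})_{j}\bigr)_{i}=f\bigl(f(a_{ij})_{i}\bigr)_{j},\qquad 0\le i,j<k.$$
A step at a node is possible when all its children are internal, and it transposes the matrix of its grandchildren. We are going to regard a step as keeping all the nodes and changing only the edges.

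Fix a term $t$. A *rewiring* of $t$ is a sequence $w=(w_n)_{n\ge1}$ of permutations $w_n\in\operatorname{Sym}(N_n)$. Let $t^w$ be the term with the same nodes, root and labels as $t$, in which the $i$-th child of $v\in I_{n-1}$ is $w_n(vi)$. The notation $vi$ always refers to $t$.

For a tuple $x=(x_0,\dots,x_{k-1})$ of distinct nodes of $I_{n-1}$, let $\tau_x\in\operatorname{Sym}(N_n)$ send $x_ij$ to $x_ji$ for all $i,j$ and fix all other nodes. A step at $v\in I_{n-2}$ is possible in $t^w$ exactly when the nodes $x_i=w_{n-1}(vi)$ are all internal. Its result is $t^{w'}$, where
$$w'_n=w_n\tau_x,\qquad w'_m=w_m\quad(m\ne n).$$
We call this a step of *level* $n$. It depends only on $w_{n-1}$, changes only $w_n$, and is its own inverse.

**Definition 2.1.** We define groups $G_n=G_n(t)\le\operatorname{Sym}(N_n)$ recursively, starting with $G_1=1$. For $n\ge2$, call $x\in(I_{n-1})^k$ *admissible* if there are $v\in I_{n-2}$ and $h\in G_{n-1}$ with $x_i=h(vi)$ for all $i$. Let $G_n$ be generated by the $\tau_x$ with $x$ admissible.

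**Theorem 2.2.** *The rewirings reachable by steps from the identity are exactly the elements of $W=\prod_nG_n$. In particular, $s\equiv t$ if and only if $s=t^w$ for some $w\in W$.*

*Proof.* If $w\in W$, every step available in $t^w$ uses an admissible tuple. So $W$ is closed under steps.

For the converse, we prove the following by induction on $n$. For any $w\in W$ and $g\in G_n$, some sequence of steps of level at most $n$ replaces $w_n$ by $w_ng$ and has no other net effect.

This is trivial for $n=1$. For $n\ge2$ we may assume that $g=\tau_x$ is a generator, with $x_i=h(vi)$ as in Definition 2.1. By induction, a sequence $\pi$ of steps of level at most $n-1$ replaces $w_{n-1}$ by $h$. The step at $v$ is then available and replaces $w_n$ by $w_n\tau_x$. The steps of $\pi$ neither depend on nor change the $n$-th component, so we can now undo them in reverse order. This restores all the other components.

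Applying the claim once for each level, we reach any element of $W$. ∎

## 3. The free medial magma

Let now $k=2$. The generators of $G_n$ are then transpositions, which allows us to compute these groups completely. Afterwards we turn Theorem 2.2 into an invariant.

### 3.1. Folding

Recall the relation $\sim$ defined by (F), and write $[v]$ for the class of $v$. Call $(x1,y0)$ an *elementary pair* if $x,y$ are internal and $x\sim v0$, $y\sim v1$ for some internal $v$.

**Lemma 3.1.**
1. *Equivalent nodes have the same weight, and hence the same depth.*
2. *The relation $\sim$ is generated by the elementary pairs.*
3. *The group $G_n$ consists of all permutations of $N_n$ that map each class to itself.*

*Proof.* The relation of having the same weight satisfies (F), which gives (1).

The equivalence relation generated by the elementary pairs is contained in $\sim$. It therefore satisfies (F), and so equals $\sim$. This is (2).

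We prove (3) by induction. For $n=1$, the classes are singletons by (1). Let $n\ge2$. By (1), the nodes $v0$ and $v1$ lie in different classes, so $G_{n-1}$ can move them independently within their classes. Hence a pair $(x,y)$ of internal nodes is admissible if and only if $(x1,y0)$ is elementary, and $\tau_{(x,y)}$ is the transposition of $x1$ and $y0$. A set of transpositions generates the product of the symmetric groups on its connected components. By (2), these components are the classes. ∎

**Definition 3.2.** A *diagram* over $X$ consists of:

- a finite set of nodes graded by depth, with exactly one node of depth $0$;
- a partition of the nodes of each depth into classes;
- for each node $v$, either a label in $X$ or an ordered pair $(c_0(v),c_1(v))$ of classes of the next depth.

In the latter case $v$ is *internal*, and $(v,i)$ is a *slot* with *target* $c_i(v)$. An isomorphism is a bijection of nodes preserving all this structure. A diagram is *folded* if the following hold.

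1. Each class of positive depth is the target of as many slots as it has nodes.
2. Having the same target is the equivalence relation on slots generated by the pairs $((x,1),(y,0))$, where $v,x,y$ are internal, $x\in c_0(v)$ and $y\in c_1(v)$.

The diagram $D(t)$ has the nodes and labels of $t$, the classes of $\sim$, and targets $c_i(v)=[vi]$.

**Lemma 3.3.** *A diagram is folded if and only if it is isomorphic to $D(t)$ for some term $t$.*

*Proof.* In $D(t)$, the map $(v,i)\mapsto vi$ is a bijection from slots to non-root nodes that sends each slot into its target. This gives the first condition, and Lemma 3.1(2) gives the second.

Conversely, let $D$ be folded. By the first condition we can choose such a bijection, and it makes the nodes into a term $t$. We show by induction on $n$ that the classes of $D$ in depth $n$ are those of $\sim$. If this holds in depth $n-1$, then the generating pairs of slots with targets in depth $n$ correspond exactly to the elementary pairs of depth $n$. The second condition and Lemma 3.1(2) now give the claim in depth $n$. ∎

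### 3.2. A complete invariant

Diagrams are not trees, so comparing them might seem to require a general graph isomorphism test. In fact, nothing is lost by unravelling them.

**Definition 3.4.** We define the *type* of a node and the *code* of a class, starting from the greatest depth. The type of a leaf is its label. The type of an internal node $v$ is the pair $(\nu([v0]),\nu([v1]))$. The code $\nu(c)$ of a class $c$ is the multiset of the types of its nodes. Finally, $\nu(t)$ is the code of the class of the root.

**Theorem 3.5.** *For terms $s,t$, the following are equivalent:*
1. $s\equiv t$;
2. $D(s)\cong D(t)$;
3. $\nu(s)=\nu(t)$.

*Proof.* $(1)\Rightarrow(2)$. Suppose that $s$ arises from $t$ by one step at $v$, and identify their nodes as in Section 2. Put $x=v0$ and $y=v1$. The step exchanges the parents of the nodes $x1$ and $y0$, which are equivalent in $t$. So the $\sim_t$-class of the $i$-th child of any node is the same in both trees. Condition (F) involves children only through their classes. Therefore $\sim_t$ satisfies (F) for $s$, and so contains $\sim_s$. By symmetry the two relations agree, and $D(s)=D(t)$.

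$(2)\Rightarrow(3)$. The code is defined in terms of the diagram.

$(3)\Rightarrow(1)$. We construct bijections $\varphi_n\colon N_n(s)\to N_n(t)$ such that:

- (a) $\varphi_n$ maps classes onto classes;
- (b) $\varphi_n$ preserves types;
- (c) $\varphi_n([vi])=[\varphi_{n-1}(v)i]$ for all $v\in I_{n-1}(s)$ and $i=0,1$.

The roots have the same type by assumption, which gives $\varphi_0$. Suppose that $\varphi_0,\dots,\varphi_{n-1}$ have been constructed. By (b), they match internal nodes with internal nodes. We thus have a bijection
$$\psi\colon N_n(s)\to N_n(t),\qquad \psi(vi)=\varphi_{n-1}(v)i.$$

For $x,y\in I_{n-1}(s)$, the pair $(x1,y0)$ is elementary if and only if $[x]=[v0]$ and $[y]=[v1]$ for some $v\in I_{n-2}(s)$. By (a) and (c) for $\varphi_{n-1}$, this is equivalent to the same condition on $\varphi_{n-1}(x),\varphi_{n-1}(y)$ in $t$. (For $n=1$ there are no elementary pairs on either side.) So $\psi$ matches the elementary pairs of depth $n$. By Lemma 3.1(2), it maps classes onto classes.

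By (b) for $\varphi_{n-1}$, the classes $c=[vi]$ and $\psi(c)=[\varphi_{n-1}(v)i]$ have the same code. This says that there is a type-preserving bijection $c\to\psi(c)$. Choose one for each class $c$, and let $\varphi_n$ be their union. Then (a), (b) and (c) hold.

Now define a rewiring $w$ of $t$ by $w_n(\varphi_{n-1}(v)i)=\varphi_n(vi)$. The maps $\varphi_n$ form an isomorphism of labelled ordered trees from $s$ to $t^w$. By (c), each $w_n$ maps every class to itself, so $w_n\in G_n(t)$ by Lemma 3.1(3). Theorem 2.2 gives $s\equiv t$. ∎

The product of folded diagrams $D,D'$ can be described directly. Place them side by side under a new root, whose two targets are the classes of the old roots. Then, as long as there are internal nodes $v$, $x\in c_0(v)$ and $y\in c_1(v)$ with $c_1(x)\ne c_0(y)$, merge these last two classes.

**Corollary 3.6.** *With this product, the isomorphism classes of folded diagrams over $X$ form the free medial magma on $X$.*

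*Proof.* By Lemma 3.3 and Theorem 3.5, it remains to see that the product of $D(s)$ and $D(t)$ is $D(st)$. The restriction of $\sim_{st}$ to $s$ satisfies (F), so it contains $\sim_s$, and likewise for $t$. Every merge is forced by (F), and the process stops exactly when (F) holds. So it ends with $\sim_{st}$. ∎

**Example 3.7.** In Example 1.1, the only class with more than one node consists of the two middle grandchildren of the root. Its codes in $s$ and $t$ are
$$\{(\{a\},\{b\}),(\{c\},\{d\})\}\quad\text{and}\quad\{(\{c\},\{b\}),(\{a\},\{d\})\}.$$
In Example 1.2, the leaves $b,d,y$ form a further class, with code $\mu=\{b,d,y\}$. Both codes above then become $\{(\{a\},\mu),(\{c\},\mu)\}$.

### 3.3. The algorithm

A code can be very long when written out. We avoid this by numbering the codes, as in the tree isomorphism algorithm of [AHU74, §3.2].

**Proposition 3.8.** *Whether $s\equiv t$ can be decided in linear time.*

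*Proof.* We first compute the classes of each term from the root down. Suppose they are known in depth $n-1$. Build a graph on $N_n$ and some auxiliary vertices as follows.

- For each $v\in I_{n-2}$ such that both $[v0]$ and $[v1]$ contain an internal node, create vertices $R_{[v0]}$ and $L_{[v1]}$ unless they exist already, and join them.
- For each $x\in I_{n-1}$, join $x1$ to $R_{[x]}$ if that vertex exists, and join $x0$ to $L_{[x]}$ if that vertex exists.

The two nodes of an elementary pair are connected in this graph. Conversely, every auxiliary vertex lies on an edge $R_aL_b$. Both ends of such an edge have neighbours in $N_n$, and all these neighbours are equivalent by (F). Hence the connected components cut out exactly the classes in $N_n$. The graph has size $O(|N_{n-2}|+|N_{n-1}|+|N_n|)$, so the total time is linear.

Next we work upwards through both terms together, numbering the classes of each depth so that equal numbers mean equal codes. A preliminary bucket sort renumbers the variables consecutively within each depth. The type of a node of depth $n$ is then a variable number or a pair of class numbers. A radix sort numbers these types consecutively and gives each class the sorted list of its types. A lexicographic sort of the lists [AHU74, §3.2] numbers the classes.

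This takes time linear in the number of nodes of depths $n$ and $n+1$. At the end we compare the two roots and apply Theorem 3.5. ∎

## 4. Higher arities

For $k\ge3$, each $\tau_x$ is a product of several transpositions, and the argument of Lemma 3.1(3) no longer applies. We can still compute with the groups $G_n$, using the following result.

**Babai's theorem** [Bab16]. *Given generators of $H\le\operatorname{Sym}(\Omega)$ and two colourings of $\Omega$, consider the set of elements of $H$ carrying the first colouring to the second. In time quasi-polynomial in $|\Omega|$ and polynomial in the number of generators, one can decide whether this set is empty and, if not, present it as a coset by a representative and generators.*

The *colour* of a leaf is its label, and all internal nodes share one further colour. For a colour-preserving bijection $\varphi\colon N_{n-1}(s)\to N_{n-1}(t)$, define $\varphi^+\colon N_n(s)\to N_n(t)$ by $\varphi^+(vi)=\varphi(v)i$. This construction respects composition.

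Let $J_0$ be the set of colour-preserving bijections $N_0(s)\to N_0(t)$. Let $J_n$ be the set of colour-preserving maps of the form $g\varphi^+$, with $g\in G_n(t)$ and $\varphi\in J_{n-1}$.

An isomorphism from $s$ to $t^w$ is a sequence of colour-preserving bijections with $\varphi_n=w_n\varphi_{n-1}^+$. So by Theorem 2.2, we have $s\equiv t$ if and only if $J_d\neq\emptyset$, where $d$ is the larger of the two heights.

**Lemma 4.1.** *If $\varphi\in J_{n-1}$, then $\varphi^+G_n(s)(\varphi^+)^{-1}=G_n(t)$.*

*Proof.* For $n=1$, both groups are trivial. For $n\ge2$, write $\varphi=g\psi^+$ with $g\in G_{n-1}(t)$ and $\psi\in J_{n-2}$. For $h\in G_{n-1}(s)$ and $v\in I_{n-2}(s)$, we have
$$\varphi(h(vi))=gh'(\psi(v)i),\qquad\text{where } h'=\psi^+h(\psi^+)^{-1}.$$
By induction, $gh'$ runs through $G_{n-1}(t)$ as $h$ varies. Also $\psi(v)$ runs through $I_{n-2}(t)$ as $v$ varies. Since $\varphi$ preserves colours, it matches the admissible tuples of $s$ with those of $t$. Finally, $\varphi^+\tau_x(\varphi^+)^{-1}=\tau_{\varphi(x)}$. ∎

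**Theorem 4.2.** *For fixed $k$, whether $s\equiv t$ can be decided in quasi-polynomial time.*

*Proof.* Let $N$ bound the sizes of the terms. Given generators of $G_{n-1}(t)$, we find the admissible tuples by computing orbits on a set of at most $N^k$ tuples. So generators of all the $G_n(t)$ can be found in polynomial time.

We now compute $J_0,\dots,J_d$ in turn, each as a coset, and stop if one is empty. Suppose that $J_{n-1}=K\varphi$, where $K$ is a group of colour-preserving permutations of $N_{n-1}(t)$. Applying Lemma 4.1 to $\varphi$ and to $\kappa\varphi$ for $\kappa\in K$, we see that $K^+=\{\kappa^+:\kappa\in K\}$ normalizes $G_n(t)$.

Thus $H=G_n(t)K^+$ is a group with known generators, and $J_n$ is the set of colour-preserving elements of $H\varphi^+$. Transport the colouring of $N_n(s)$ along $\varphi^+$. Babai's theorem then computes $J_n$, and the Schreier–Sims algorithm keeps the number of generators polynomial. There are at most $N$ such rounds. ∎

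## 5. Several operations

With several operations, a step can change the symbols at the nodes, and the argument of Section 2 breaks down. We will translate terms into arrangements of boxes and then encode Boolean formulas. The reduction is in the spirit of the hardness proofs for sliding-block puzzles [HD05].

The defining laws are now
$$f(g(a,b),g(c,d))=g(f(a,c),f(b,d))$$
for all operations $f,g$. We call a step *mixed* if $f\ne g$, and *medial in direction $f$* if $f=g$. All terms in this section have a single variable $*$.

### 5.1. Terms as partitions

Consider a product of copies of the Cantor set $\{0,1\}^{\mathbb N}$, one for each operation. A *box* is given by a finite binary word for each operation $f$, called its $f$-word. It consists of the points whose coordinates begin with these words. Appending one letter to the $f$-word gives the two *$f$-halves* of the box, and appending two letters gives its four *$f$-quarters*.

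A term partitions any box $B$ into boxes, called *pieces*. The term $*$ gives $\{B\}$, and $f(t_0,t_1)$ partitions the two $f$-halves according to $t_0$ and $t_1$. We write $P(t)$ for the resulting partition of the whole space.

A mixed step does not change $P(t)$. A medial step in direction $f$ exchanges the contents of the two middle $f$-quarters of a box. If that box has $f$-word $u$, the step interchanges the prefixes $u01$ and $u10$ in the $f$-words of the pieces inside it.

This picture and the first two parts of the next lemma are well known, see [Bri04, BD20].

**Lemma 5.1.**
1. *If $t$ partitions $B$ so that both $f$-halves are unions of pieces, then mixed steps turn $t$ into a term $f(t_0,t_1)$.*
2. *If $P(s)=P(t)$, then $s\equiv t$.*
3. *Let $B_0\supset\dots\supset B_l$ be boxes, where $B_0$ is the whole space and each box is a half of the preceding one. Suppose that all $B_i$ and the four $f$-quarters of $B_l$ are unions of pieces of $P(t)$. Then exchanging the two middle quarters gives $P(t')$ for some $t'\equiv t$.*

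*Proof.* (1) We have $t\ne *$. If $t=g(t',t'')$ with $g\ne f$, apply induction to $t'$ and $t''$, and then make one mixed step at the root.

(2) We use induction on $s$, for partitions of an arbitrary box. If $s=*$, then $t=*$. If $s=f(s_0,s_1)$, we may assume by (1) that $t=f(t_0,t_1)$, and we compare the halves.

(3) By repeated use of (1), we may assume that $B_l$ is the box of a subterm $f(f(a,b),f(c,d))$. Make a medial step there. ∎

### 5.2. Formulas

Two solutions of a Boolean formula are *connected* if one can be turned into the other by flipping one variable at a time, passing only through solutions. Deciding whether two given solutions of a 3-CNF formula are connected is PSPACE-complete [GKMP09].

Call a CNF formula *special* if the literals of each clause are all positive or all negative, and the variables are divided into three *families* so that no clause has two variables from one family.

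**Lemma 5.2.** *Connectivity of two given solutions is PSPACE-hard for special formulas.*

*Proof.* Let $\Psi$ be a 3-CNF formula. After deleting tautological clauses and repeated literals, no variable occurs twice in a clause. Put all its variables in family $1$.

For the $\alpha$-th literal $\ell$ of each clause, introduce fresh variables and form a chain of literals
$$(w,\neg b,\ell)\ \text{ if $\ell$ is positive},\qquad (w,\neg b,b',\ell)\ \text{ if $\ell$ is negative}.$$
Add clauses saying that each literal in a chain implies the next. As the signs alternate, each new clause is all positive or all negative. Replace each original clause by the disjunction of its variables $w$. Put $w$ in family $\alpha$, and choose the families of $b,b'$ so that neighbours in the chain lie in different families. The resulting formula $\Phi$ is special.

Extend a solution of $\Psi$ to one of $\Phi$ by giving all literals in a chain the value of the last one. Solutions of $\Phi$ restrict to solutions of $\Psi$. So if two extensions are connected, then the original solutions are too.

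Conversely, let two solutions of $\Psi$ differ in one variable $x$. Each clause has a literal that is true in both, and we leave its chain untouched. In the chains whose last literal becomes false, switch off the other literals from left to right. Then flip $x$. In the chains whose last literal has become true, switch on the other literals from right to left. This connects the two extensions. ∎

### 5.3. The reduction

Fix a special formula $\Phi$ without repeated clauses. Number its variables $1,\dots,n$, and let $\alpha(x)$ be the family of $x$. For a clause $C$, let $\beta_C$ be the value that falsifies its literals: $0$ for a positive clause and $1$ for a negative one.

We use eight operations $g_1,g_2,g_3,h,p_1,p_2,p_3,q$. Put $\widehat0=01$ and $\widehat1=10$. Put $\langle i\rangle=1^i0$ for $0\le i<n$, and $\langle n\rangle=1^n$. These $n+1$ words partition the Cantor set. Let $e_1,e_2,e_3$ be the unit vectors of the cube $\{0,1\}^3$.

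We need three kinds of boxes.

- An *atom* has words of length two in the directions $g_j$ and $h$, a word of length one in direction $q$, and words of the form $\langle i\rangle$ in the directions $p_\alpha$.
- For a variable $x$ and a bit $\beta$, the *variable box* $V(x,\beta)$ has the $j$-th coordinate of $e_{\alpha(x)}$ as its $g_j$-word. Its $h$-word is $\widehat\beta$ and its $q$-word is $0$. Its $p_{\alpha(x)}$-word is $\langle x\rangle$, and its other two $p$-words are empty.
- For a clause $C$ and $\sigma\in\{0,1\}^3$, the *clause box* $K(C,\sigma)$ has $g_j$-word $\widehat{\sigma_j}$. Its $h$-word is $\beta_C$ and its $q$-word is empty. Its $p_\alpha$-word is $\langle x\rangle$ if $C$ has a variable $x$ in family $\alpha$, and $\langle0\rangle$ otherwise.

The $2^9(n+1)^3$ atoms partition the space, and the other boxes are unions of atoms. Distinct variable boxes are disjoint, and so are distinct clause boxes. Moreover,
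$$V(x,\beta)\cap K(C,\sigma)\ne\emptyset\iff x\text{ occurs in }C,\quad\beta=\beta_C,\quad\sigma=e_{\alpha(x)}. \tag{$\dagger$}$$

A *state* $(a,Q)$ consists of an assignment $a$ and, for each clause $C$, a set $Q_C\subseteq\{0,1\}^3$ that omits exactly $|C|-1$ vertices. We require the boxes $V(x,a(x))$ and $K(C,\sigma)$, for $\sigma\in Q_C$, to be pairwise disjoint. Let $P(a,Q)$ be the partition into these boxes and the remaining atoms.

By $(\dagger)$, the requirement says that $Q_C$ omits $e_{\alpha(x)}$ whenever the literal of $x$ in $C$ is false. Hence $a$ belongs to some state if and only if it is a solution of $\Phi$.

**Lemma 5.3.** *Given a state, one can construct in polynomial time a term $t$ with $P(t)=P(a,Q)$.*

*Proof.* We must halve the space repeatedly, never cutting through a piece, until only pieces remain. All pieces have non-empty words in the directions $g_j$ and $h$, so we first halve once in each of these.

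In a box whose $g$-words form the vector $e_\alpha$, all variable pieces belong to family $\alpha$. So every piece in it has a $p_\alpha$-word of the form $\langle i\rangle$, and we cut the box according to these words.

By $(\dagger)$, a resulting box that contains a variable piece contains no clause piece. It contains no second variable piece either. Halving it in directions $q$ and $h$ isolates the variable piece, and the rest can be cut into atoms.

A resulting box without a variable piece can be cut until its $g$-words have length two and its $p$-words have the form $\langle i\rangle$. Each part is then a clause piece or consists of four atoms. ∎

**Lemma 5.4.** *Suppose that $P(t)=P(a,Q)$ and $t'\equiv t$. Then $P(t')=P(a',Q')$ for some state such that $a'$ is connected to $a$.*

*Proof.* It is enough to consider one medial step. Such a step in direction $f$ requires a piece whose $f$-word contains $01$. This excludes the directions $p_\alpha$ and $q$.

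In the other directions all words have length at most two, so the step only exchanges the words $01$ and $10$ on some pieces. Atoms remain atoms, the piece of a variable remains a box of that variable, and the pieces of a clause remain boxes of that clause. As the pieces stay disjoint, we obtain a state $(a',Q')$.

A step in direction $g_j$ does not move variable pieces, so $a'=a$. A step in direction $h$ does not move clause pieces, so $Q'=Q$. For fixed $Q$, the disjointness requirement constrains each variable separately. We can therefore pass from $a$ to $a'$ one flip at a time, through assignments that form a state with $Q$. All of them are solutions. ∎

**Lemma 5.5.** *Two states are represented by equal terms if they differ only*
1. *in the value of one variable, or*
2. *by replacing one $\sigma\in Q_C$ with an adjacent vertex $\sigma'\notin Q_C$ of the cube.*

*Proof.* We use parts (2) and (3) of Lemma 5.1.

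(1) Let the variable be $x$, in family $\alpha$. As in Lemma 5.3, we can halve down to the box with $g$-words $e_\alpha$ and $p_\alpha$-word $\langle x\rangle$, this time without halving in direction $h$.

A clause piece $K(C,\sigma)$ in this box would meet $V(x,\beta_C)$, which is a piece in one of the two states. So the box contains only atoms and the piece of $x$. Pass to its $q$-half with word $0$. Its four $h$-quarters are unions of pieces, and the middle ones are $V(x,0)$ and $V(x,1)$. Exchanging them gives the other state.

(2) Let $\sigma$ and $\sigma'$ differ in coordinate $j$. Halve once in direction $h$ and once in each $g_i$ with $i\ne j$, always keeping the half that contains $K(C,\sigma)$.

At most one of $\sigma,\sigma'$ is a unit vector. If neither is, the resulting box contains no variable piece. If one of them is $e_\alpha$, all variable pieces in the box belong to family $\alpha$. We can then halve down to the $p_\alpha$-word of $K(C,\sigma)$. A variable piece in the new box would meet $K(C,e_\alpha)$, which is a piece in one of the two states. So in both cases we reach a box containing only atoms and clause pieces.

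These pieces have $g$-words of length two and $p$-words of the form $\langle i\rangle$. We can therefore continue to the box obtained from $K(C,\sigma)$ by erasing its $g_j$-word, and its four $g_j$-quarters are unions of pieces. The middle ones are the piece $K(C,\sigma)$ and the box $K(C,\sigma')$, which is filled with atoms. Exchanging them gives the other state. ∎

**Theorem 5.6.** *For $m\ge8$, equality of one-variable terms in the free commutative theory on $m$ binary operations is PSPACE-complete.*

*Proof.* Steps preserve size, so the problem lies in nondeterministic polynomial space, which is PSPACE by Savitch's theorem. Steps also preserve the set of operation symbols in a term, so it suffices to prove hardness for $m=8$.

Given two solutions of a special formula, complete them to states and construct terms by Lemma 5.3. If the terms are equal, the solutions are connected by Lemma 5.4.

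For the converse, we first show that all states with a given assignment $a$ give equal terms. The admissible sets $Q_C$ are the subsets of a fixed size in the cube with at most two vertices removed, which is a connected graph.

In a connected graph, any subset can be moved to any other of the same size by sliding one element at a time to a vacant neighbour. Indeed, take a path from a vertex of the first set outside the second to a vertex of the second outside the first. Slide the last occupied vertex on it to the end, then the preceding one to the place just vacated, and so on. This reduces the difference of the two sets. Our claim now follows from Lemma 5.5(2).

Finally, let the solutions $a,a'$ differ in one variable. Each clause has a literal that is true in both, so there is a single $Q$ for which $(a,Q)$ and $(a',Q)$ are states. They give equal terms by Lemma 5.5(1). Hence connected solutions give equal terms, and Lemma 5.2 finishes the proof. ∎

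## 6. Finitely presented medial magmas

A relation between generators can only be applied to a whole subterm. The medial law, however, can gather two consecutive letters of a long word into one subterm, and this is enough to simulate string rewriting. To separate elements, we use a commutative monoid with an endomorphism. Such structures are a known source of undecidability in unification theory [Nar96].

**Theorem 6.1.** *There is a finite presentation with unsolvable word problem in the variety of medial magmas, in that of entropic magmas, and in that of medial magmas satisfying $xy=yx$. There is also one for the free commutative theory on any finite signature with an operation of arity at least two.*

*Proof.* Take a finitely presented monoid $M$ with unsolvable word problem [Pos47]. After adding generators for the prefixes of its defining words, we may assume that both sides of each relation have length at most two.

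Add a blank letter $\square$, and let $A$ be the resulting alphabet. Pad each relation with blanks to a *rule* $ab=cd$, and add the rules $a\square=\square a$ for $a\in A$. Let $\asymp$ be the equivalence relation on $A^*$ generated by applying rules to subwords and by $w\asymp w\square$.

Blanks can be inserted and deleted anywhere, and erasing them turns each rule into an equality in $M$. Hence two words without blanks are equivalent if and only if they are equal in $M$.

Consider the magma presentation with generators $A\sqcup\{e,z\}$ and relations
$$ee=e,\qquad z=(\square e)z,\qquad a(be)=c(de)\quad\text{for each rule }ab=cd.$$
Encode words by $T(\varnothing)=z$ and $T(aw)=(ae)T(w)$. We claim that $T(u)=T(v)$ if and only if $u\asymp v$.

The second relation gives $T(w\square)=T(w)$. The medial law gives
$$T(abw)=(ae)\bigl((be)T(w)\bigr)=\bigl(a(be)\bigr)\bigl(eT(w)\bigr).$$
So $T(abw)=T(cdw)$ for each rule, and $u\asymp v$ implies $T(u)=T(v)$.

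For the converse, let $R$ be the commutative monoid with generators $a_i$ and $z_i$, for $a\in A$ and $i\ge0$, and relations
$$a_i+b_{i+1}=c_i+d_{i+1}\quad\text{for each rule},\qquad z_i=\square_{i+2}+z_{i+1}.$$
Raising all indices by one is an endomorphism $\theta$ of $R$. The operation $xy=\theta(x+y)$ is entropic and satisfies $xy=yx$. Under $a\mapsto a_0$, $e\mapsto0$ and $z\mapsto z_0$, all relations of our presentation hold.

For a word $w=w^1\cdots w^n$, the value of $T(w)$ is
$$w^1_2+w^2_3+\dots+w^n_{n+1}+z_n .$$
Applying a defining relation of $R$ to such a formal sum gives another sum of this form. Its word arises from $w$ by applying a rule, or by adding or removing a final blank. So if $T(u)$ and $T(v)$ have the same value in $R$, then $u\asymp v$. As $R$ lies in all three varieties, the claim holds in each of them.

For a general signature, choose an operation $f$ of arity at least two and read $xy$ as $f(x,y,e,\dots,e)$. The relation $ee=e$ and the commutation of $f$ with itself make this product medial. In $R$, interpret every operation as $\theta$ applied to the sum of its arguments. These operations all commute, so the same argument applies. ∎

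## 7. Open questions

### 7.1. One operation of higher arity

Theorem 4.2 uses Babai's algorithm as a black box, although the groups $G_n$ have very special generators. Is the problem in P for every $k$, or is it as hard as graph isomorphism for some $k$?

### 7.2. Few operations

Theorems A and C leave open the cases of two to seven binary operations. How many are needed for PSPACE-hardness?

### 7.3. Lengths of derivations

The induction in Theorem 2.2 performs a sequence of steps and then undoes it, so it gives no polynomial bound on the length of a derivation. Does every consequence of the medial law have a derivation of polynomial length?
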